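\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cT{\mathcal T}
\def\e{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[Instability of singular stationary flows]{Singular stationary Navier-Stokes flows: instability and symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Several families of $(-1)$-homogeneous solutions to the 3D stationary Navier-Stokes equations are known to be asymptotically stable when they are small. We show that large members of these families can be violently unstable. Our examples are exact solutions on $\R^3$ with the same kind of singularity as Serrin's tornado model: a line vortex and a logarithmic axial flow, with no source or sink. Every nonzero point of the closed right half-plane is an eigenvalue of the linearized problem, with an eigenfunction in $H^1$ that vanishes to high order at the origin. We deduce that the nonlinear problem has no stable solution theory in the energy class. The proof reduces the equations to a radial jet, shows that the vortex turns a shear instability of this jet into a steady spiral wave, and converts that wave into eigenfunctions by an index computation. We also prove that, without any swirl, the Type II solutions of Li, Li and Yan spontaneously lose axisymmetry: non-axisymmetric homogeneous solutions driven by the same force bifurcate from them infinitely often.
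\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec::Intro}

We are interested in solutions to the stationary Navier-Stokes equations
\begin{equation}\tag{SNS}\label{sns}
-\Delta V+\nabla\cdot(V\otimes V)+\nabla q=0,\qquad \nabla\cdot V=0,
\end{equation}
which are $(-1)$-homogeneous and smooth away from the $x_3$-axis in $\R^3$. We use spherical coordinates $(r,\theta,\phi)$ and write $\rho=r\sin\theta$ for the distance to the axis. \v{S}ver\'ak \cite{Sv} proved that the only such solutions which are smooth away from the origin are Landau's. Li, Li and Yan classified the axisymmetric, swirl-free solutions with a singular axis \cite{LLY}. A solution is called Type II if it grows like $|\ln\rho|$ on the unit sphere and Type III if it grows like $\rho^{-1}$. Bradshaw and Palmer \cite{BP} isolated a class of Type II.5 solutions, for which only the horizontal components are as large as $\rho^{-1}$. Their model was Serrin's swirling vortex \cite{Se}.

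\bigskip
\noindent\textbf{The perturbed Navier-Stokes equations.}
If $V+u$ is a time-dependent flow driven by the same singular force as $V$, then
\begin{equation}\tag{PNS}\label{pns}
\partial_tu-\Delta u+\nabla\cdot(V\otimes u+u\otimes V+u\otimes u)+\nabla p=0,\qquad\nabla\cdot u=0.
\end{equation}
Decay of $u$ in $L^2$ is known when $V$ is a small Landau solution \cite{KP}, a small Type II solution \cite{LY} or, more generally, small in $L^{3,\infty}$ \cite{KPS}. See \cite{LZZ} for $L^p$-perturbations. The paper \cite{BP} extends the $L^2$ theory to domains with boundaries and, assuming suitable energy inequalities, to axisymmetric perturbations of Type II.5 solutions. In all of these works the diffusion dominates the terms containing $V$.

Which homogeneous solutions are stable is one of the central questions listed in the survey \cite{LYs}. To our knowledge, none of these solutions has been proven to be unstable to finite-energy perturbations on $\R^3$. It is suggested in \cite{BP} that a sink on the axis might cause instability. We find an instability that needs neither a sink nor a source.

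\bigskip
\noindent\textbf{The flows.}
For $\kappa\ge2$ let $U$ solve
\begin{equation}\label{eq::Riccati}
(1-z^2)U'+2zU+\tfrac12U^2=2\kappa^2(1-z^2),\qquad U(0)=0,
\end{equation}
on $(-1,1)$. With $z=\cos\theta$ and $\Gamma\in\R$, set
\begin{equation}\label{eq::V}
V^\kappa=\frac1r\Big(U'e_r+\frac{U}{\sin\theta}e_\theta\Big),\qquad V^{\kappa,\Gamma}=V^\kappa+\frac{\Gamma}{\rho}e_\phi .
\end{equation}
The field $V^\kappa$ is the Type II solution of \cite{LLY} with parameters $c=(0,0,2\kappa^2)$ and $\gamma=0$. It belongs to the no-penetration family of \cite[Section 3.2]{BP}. Fluid approaches the origin along both half-axes and leaves along the plane $x_3=0$.

The vorticity of $V^\kappa$ is parallel to $e_\phi$, so adding the irrotational line vortex only changes the pressure. Thus $V^{\kappa,\Gamma}$ solves \eqref{sns} off the axis. It is a Type II.5 solution with no source or sink. Like Serrin's vortex, it has swirl of order $\rho^{-1}$ and axial velocity of order $\ln\rho$.

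\bigskip
\noindent\textbf{Instability results.}
We say a field has \emph{mode $m$} if its cylindrical components depend on $\phi$ through the factor $e^{im\phi}$.

\begin{theorem}[Linear instability]\label{mainthm1}
For every $N\ge0$ there is $A_0$ with the following property. Let $A\ge A_0$, let $\kappa$ be sufficiently large depending on $A$, and let $V=V^{\kappa,A\kappa}$. There is an integer $m\in[1.9\kappa,2\kappa]$ such that, for every $\sigma\in\C\setminus\{0\}$ with $\re\sigma\ge0$, the system
\begin{equation}\label{eq::eigen}
\sigma u-\Delta u+\nabla\cdot(V\otimes u+u\otimes V)+\nabla p=0,\qquad\nabla\cdot u=0\qquad\text{in }\mathcal D'(\R^3)
\end{equation}
has a nonzero solution $u_\sigma\in H^1(\R^3)$ of mode $m$, with $|V||u_\sigma|\in L^2$ and $|x|^{-N}\nabla u_\sigma\in L^2$.
\end{theorem}

So the linearization of \eqref{pns} has energy-class solutions $e^{\sigma t}u_\sigma$ which grow at any prescribed exponential rate, as well as time-periodic solutions of every period. No extra force is hidden on the axis or at the origin. Since $V$ is divergence free across the axis, the distinction made in \cite{BP} between the divergence and convective forms of the equation plays no role.

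For the nonlinear problem we use \emph{$m$-fold symmetric} fields, that is, fields invariant under rotation by $2\pi/m$ about the axis. On this class all terms in the energy inequality make sense; see Section \ref{sec::Prelim}, where weak solutions are defined. For a solution on $[0,t_1)$ put
\[
\|u\|_E^2=\sup_{0\le t<t_1}\|u(t)\|_{L^2}^2+\int_0^{t_1}\|\nabla u\|_{L^2}^2\,dt .
\]
The stability theory of small flows rests on two facts: global weak solutions exist, and they satisfy $\|u\|_E\le C\|u_0\|_{L^2}$. For our flows these cannot both hold, even in a much weaker form.

\begin{theorem}[Failure of nonlinear stability]\label{mainthm2}
Let $V$ and $m$ be as in Theorem \ref{mainthm1}. For all $\delta,R>0$ there is an $m$-fold symmetric $u_0\in L^2_\sigma(\R^3)$ with $\|u_0\|_{L^2}\le\delta$ such that either \eqref{pns} has no global $m$-fold symmetric weak solution with data $u_0$, or it has a weak solution with data $u_0$ and $\|u\|_E>R$.
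\end{theorem}

We do not decide which alternative occurs. Existence of weak solutions around a large singular flow is itself a problem that we leave open.

Our last result concerns steady states and involves no swirl. The survey \cite{LYs} asks whether there are non-axisymmetric solutions near the known axisymmetric ones. In \cite[Section 3.6]{BP} such Type II solutions are produced by applying a non-axisymmetric force. We show that the symmetry also breaks on its own.

\begin{theorem}[Symmetry breaking]\label{mainthm3}
For every large integer $m$ there are $\kappa_m\in(m/1.1,m/0.9)$, a sequence $\kappa^{(j)}\to\kappa_m$, and $(-1)$-homogeneous, $m$-fold symmetric, non-axisymmetric solutions $V^{(j)}$ of \eqref{sns} off the axis such that
\[
\sup_x|x|\,\big|V^{(j)}(x)-V^{\kappa^{(j)}}(x)\big|\to0 .
\]
Each $V^{(j)}$ is Type II and is driven by the same force as $V^{\kappa^{(j)}}$, as a distribution on $\R^3$.
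\end{theorem}

\bigskip
\noindent\textbf{Discussion of the approach.}
For large $\kappa$, the flow $V^\kappa$ has a transition layer of angular width $1/\kappa$ at the equator, of the kind studied in \cite{LLYv}. Inside it the flow is a radial jet with profile $\sech^2$. This profile carries unstable travelling waves \cite{DH}. The vortex supplies a cross-flow which brings an oblique wave to rest. The result is a steady solution of the linearized equations of the form $r^{\mu-1}e^{im\phi}\hat u(\theta)$, with $\re\mu$ of order $A$.

A steady solution that grows with $r$ does not by itself indicate instability, as the Stokes system has many. The point is that this one is in excess. We prove that no exponent $\mu$ ever crosses a certain line $\re\mu=T$, lying further to the right, as $\kappa$ increases. The eigenvalue problem therefore has index zero on fields that vanish to this higher order at the origin. Allowing the extra behavior raises the index, for every $\sigma$ at once. The main work is the estimate on $\re\mu=T$, which has to be uniform in $\im\mu$.

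Several ingredients come from earlier work. The dependence of the index on the weight is Kondrat'ev's \cite{Ko}. The estimate on $\re\mu=T$ uses Orr-Sommerfeld and Squire variables, a weighted enstrophy in the spirit of Arnold \cite{Ar} and Gallay and Wayne \cite{GW}, and the positivity of the steady Rayleigh operator, which is also central to \cite{GI}. We pass from an inviscid eigenvalue to a viscous one by the type of compactness argument used in \cite{ABC}. Azimuthal bifurcations of diverging conical flows were found numerically and asymptotically by Shtern and Hussain \cite{SH}; see \cite{GHS} for planar flows. The proof of Theorem \ref{mainthm3} uses \v{S}ver\'ak's reduction to a scalar equation \cite{Sv}, and its limiting neutral mode is the one that generates Stuart's vortices \cite{St}. Our arguments do not cover Landau solutions or Serrin's no-slip boundary.

\bigskip
\noindent\textbf{Organization.}
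Section \ref{sec::Prelim} fixes notation and recalls the inviscid instability. Section \ref{sec::Flows} describes the jet and derives the equations for steady perturbations. These are analyzed in Section \ref{sec::Exponents}. Theorems \ref{mainthm1} and \ref{mainthm2} are proven in Section \ref{sec::Instability}, and Theorem \ref{mainthm3} in Section \ref{sec::Symmetry}.

\section{Preliminaries}\label{sec::Prelim}

Unlabeled norms are $L^2$ norms, and the subscript $\sigma$ on a function space means divergence free. For vector fields $u$ and scalars $p$ of mode $m\ge2$, expansion in $\phi$ gives the Hardy inequalities
\begin{equation}\label{eq::Hardy}
\|u/\rho\|\le(m-1)^{-1}\|\nabla u\|,\qquad\|p/\rho\|\le m^{-1}\|\nabla p\|.
\end{equation}
For divergence-free $u$, the linear terms containing $V=V^{\kappa,\Gamma}$ equal $\cB_\kappa u+\mathcal C_\Gamma u$, where
\[
\cB_\kappa u=\nabla\cdot(V^\kappa\otimes u+u\otimes V^\kappa),\qquad
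\mathcal C_\Gamma u=\frac{\Gamma}{\rho^2}\big(\partial_\phi u-2u_\phi e_\rho\big),
\]
and $\partial_\phi$ acts on the cylindrical components. For $u\in H^1$ of mode $m\ge 2$ this identity holds across the axis, because both sides lie in $H^{-1}$ and the axis has zero capacity.

We have $V^\kappa\in L^{3,\infty}$ by \eqref{eq::log} below, so $\cB_\kappa:\dot H^1\to\dot H^{-1}$ is bounded. The same is true of $\mathcal C_\Gamma$ on $m$-fold symmetric fields if we integrate in $\phi$ first. Indeed, for such fields $\|u/\rho\|\le C\|\nabla u\|$ holds for every part of $u$ except the angular mean of $u_3$, and this part does not appear in the bilinear form of $\mathcal C_\Gamma$. We write $\cL=-\Delta+\cB_\kappa+\mathcal C_\Gamma$.

\begin{definition}
Following \cite{KPS,BP}, an $m$-fold symmetric \textbf{weak solution} of \eqref{pns} on $[0,t_1)$ is an $m$-fold symmetric field $u\in C_w([0,t_1);L^2_\sigma)\cap L^2_{\rm loc}([0,t_1);\dot H^1)$ which satisfies $\partial_tu+\cL u+\nabla\cdot(u\otimes u)=0$ when tested against $m$-fold symmetric fields in $H^1_\sigma$, and for which
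\[
\|u(t)\|^2+2\int_{t'}^t\langle\cL u,u\rangle\le\|u(t')\|^2
\]
for $t'=0$, almost every $t'>0$, and all $t>t'$.
\end{definition}

Throughout, $W(y)=\sech^2y$. Note that $W''=(4-6W)W$. The next lemma is classical \cite{DH}; see \cite{Lin} for a general theory. We recall Tollmien's argument.

\begin{lemma}\label{lem::Rayleigh}
There are $k_*\in(1.9,2)$, $c_*\in\C$ with $\im c_*<0$, and $0\neq\psi\in H^2(\R)$ such that
\[
(W-c_*)(\psi''-k_*^2\psi)=W''\psi .
\]
\end{lemma}

\begin{proof}
For $c=2/3$ the operator $-\partial_y^2+W''/(W-c)$ is $-\partial_y^2-6W$. It has the simple eigenvalue $-4$ with eigenfunction $W$. Deform the real line slightly near the two points where $W=2/3$, to the side where $\im W>0$. On this path the operator is analytic in $c$ near $2/3$, and so is its eigenvalue $E(c)$. We have
\[
E'(2/3)\int W^2\,dy=-6\int_\R\frac{W^3}{W-2/3+i0}\,dy,
\]
so $\im E'(2/3)>0$. For $k$ slightly less than $2$, the solution of $E(c)=-k^2$ therefore has $\im c<0$. Then $W-c$ has no zero between the path and the real line, and the eigenfunction continues to $\R$.
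\end{proof}

\section{The radial jet and its steady perturbations}\label{sec::Flows}

\subsection{The profile}
We use the Mercator coordinate $\eta$, defined by $\cos\theta=\tanh\eta$, and set
\[
\tau=\tanh\eta,\qquad\lambda=\sech^2\eta=\rho^2/r^2,\qquad\e=1/\kappa,\qquad y=\kappa\eta .
\]
From now on a prime denotes $\partial_y$, so that $\tau'=\e\lambda$ and $\lambda'=-2\e\tau\lambda$. The odd function $n=U/(2\kappa)$ satisfies
\begin{equation}\label{eq::n}
n'+n^2+2\e\tau n=\lambda,\qquad n(0)=0 .
\end{equation}

\begin{lemma}\label{lem::profile}
We have $0\le n\le1$ for $y\ge0$, and $n'=W+e$ where
\begin{equation}\label{eq::e}
|e|\le C\e\sqrt\lambda,\qquad|e'|\le C\e^2\sqrt\lambda .
\end{equation}
Furthermore,
\begin{equation}\label{eq::log}
r|V^\kappa|\le C\kappa^2(1+|\eta|).
\end{equation}
The constants are absolute.
\end{lemma}

\begin{proof}
Let $y\ge0$. The bounds $0\le n\le1$ follow from \eqref{eq::n} by comparison. The function $\nu=n+\e\tau$ solves $\nu'+\nu^2=\lambda+\e^2$. The right side is decreasing, so $\nu(y)\ge b\tanh(by)$ with $b=(\lambda(y)+\e^2)^{1/2}$. Hence $\nu\ge c\sqrt\lambda$ for $y\ge1$. It follows that
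\begin{equation}\label{eq::principle}
w'+2\nu w=O(\delta\lambda),\quad w(0)=0\qquad\Longrightarrow\qquad w=O(\delta\sqrt\lambda),
\end{equation}
because $w/\sqrt\lambda$ solves a linear equation with damping $2\nu-\e\tau\ge\nu$ and source $O(\delta\sqrt\lambda)$.

The difference $d=n-\tanh y$ satisfies $d'+(n+\tanh y)d=-\tau^2-2\e\tau n$. Thus $d$ and $\nu-\tanh y$ are $O(\e^2(1+y)^3)$. Differentiating \eqref{eq::n} gives
\begin{equation}\label{eq::n2}
n''+2\nu n'=-2\e\lambda(\tau+\e n),
\end{equation}
and so
\[
e'+2\nu e=h:=-2(\nu-\tanh y)W-2\e\lambda(\tau+\e n),\qquad e(0)=e'(0)=0 .
\]
Since $(1+y)^3W\le C\lambda$, we have $h=O(\e\lambda)$, and \eqref{eq::principle} gives the bound for $e$. Also $h=O(\e^2(1+y))$, so $e=O(\e^2(1+y)^2)$. Using both bounds and $\nu'=W+e+\e^2\lambda$, we find $e''+2\nu e'=h'-2\nu'e=O(\e^2\lambda)$. Now \eqref{eq::principle} gives the bound for $e'$.

Finally, $\nu\ge\e\tau$ and \eqref{eq::n2} imply $|n'|\le C\lambda(1+\eta)$, while \eqref{eq::n} implies $n\le\lambda y$. As $rV^\kappa_r=2\kappa^2n'/\lambda$ and $rV^\kappa_\theta=2\kappa n/\sqrt\lambda$, we obtain \eqref{eq::log}.
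\end{proof}

In particular, $V^\kappa\in L^{3,\infty}(\R^3)\cap L^4(\{|x|>1\})$. Also, $\rho V^\kappa\in L^\infty$ and $V^\kappa|_{S^2}\in L^4(S^2)$ depend continuously on $\kappa$.

\subsection{Homogeneous perturbations}
\begin{definition}
We call $\mu\in\C$ an \textbf{exponent} of $V$ in mode $m$ if there is a nonzero pair $(\hat u,\hat p)\in H^1(S^2)\times L^2(S^2)$ of mode $m$ such that $(r^{\mu-1}\hat u,r^{\mu-2}\hat p)$ solves \eqref{eq::eigen} with $\sigma=0$ on $\R^3\setminus\{0\}$.
\end{definition}

We derive the ODE for the exponents. Write a velocity as $r^{-1}(fe_r+v)$ with $v$ tangent to $S^2$, write the pressure as $r^{-2}P$, and let $s=\ln r$. With $\Delta_H$ the Hodge Laplacian on $S^2$, the system \eqref{sns} reads
\begin{equation}\label{eq::cyl}
\begin{aligned}
fv_s+\nabla_vv+\nabla(P-2f)&=v_{ss}-v_s+\Delta_Hv,\\
ff_s+v\cdot\nabla f-f^2-|v|^2+P_s-2P&=f_{ss}+f_s+\Delta f,\\
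\dv v+f_s+f&=0 .
\end{aligned}
\end{equation}
The metric on $S^2$ is $\lambda(d\eta^2+d\phi^2)$. Identify $v$ with the one-form $a\,d\eta+b\,d\phi$, and put $F=\lambda f$, $\Pi=\lambda(P-2f)$ and
\[
\cT=F\partial_s+a\partial_\eta+b\partial_\phi-\partial_\eta^2-\partial_\phi^2-\lambda(\partial_s^2-\partial_s).
\]
Then \eqref{eq::cyl} becomes $a_\eta+b_\phi+F_s+F=0$ together with
\begin{align*}
\cT a+\tau(a^2+b^2)-2\tau(a_\eta+b_\phi)+(\partial_\eta+2\tau)\Pi&=0,\\
\cT b-2\tau(b_\eta-a_\phi)+\Pi_\phi&=0,\\
\cT F+2\tau aF-F^2-\lambda(a^2+b^2)-4\tau F_\eta-(4+2\lambda)F+\lambda(\partial_s-2)\Pi&=0 .
\end{align*}
The flow $V^{\kappa,A\kappa}$ has $(a,b,F)=(-2\kappa n,\,\kappa A,\,2\kappa^2n')$. We linearize around it, taking the perturbation of $(a,b,F,\Pi)$ to be
\[
e^{\mu s+im\phi}\Big(\kappa\psi,\ \kappa\chi,\ \frac{\kappa^2G}{1+\mu},\ \kappa^2\pi\Big)(y).
\]
Define
\[
k=m/\kappa,\qquad K^2=k^2-\e^2\lambda(\mu+1)(\mu-2),\qquad
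\cD=2\mu n'+ikA-2n\partial_y-\partial_y^2+K^2 .
\]
The linearized system is exactly
\begin{equation}\label{eq::system}
\begin{aligned}
\cD\psi+\pi'+2\e\tau\pi&=g_1,&\qquad\cD\chi+ik\pi&=g_2,\\
\cD G+2\mu W'\psi+(k^2-K^2)\pi&=g_3,&\psi'+ik\chi+G&=0,
\end{aligned}
\end{equation}
where
\begin{align*}
g_1&=2n'\psi+2\e^2\lambda\psi+\e\tau(4n\psi-2A\chi-2G),\\
g_2&=2\e^2\lambda\chi+2\e\tau(\chi'-ik\psi),\\
g_3&=-2\big[W'+(1+\mu)(e'+2\e\tau n')\big]\psi+4n'G+4\e\tau(nG+G')\\
&\qquad+4\e^2(1+\lambda)G+\e^2\lambda(1+\mu)(2A\chi-4n\psi).
\end{align*}

In mode $m\ge2$, a field is in $H^1(S^2)$ if and only if its spherical components are in $H^1(\R,dy)$. So an exponent yields a solution of \eqref{eq::system} with $\psi,\chi,G\in H^1(\R)$ and $\pi\in L^2(\R)$. The equations then give $\psi\in H^2$, $\pi\in H^1$ and $\chi,G\in H^2$ in turn, and by iteration all derivatives lie in $L^2$. Conversely, a nonzero solution with $\lambda^{-1}(\psi,\chi,G)\in H^1$ and $\lambda^{-1}\pi\in L^2$ yields an exponent.

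\subsection{Elimination of the pressure}
Let $A,T\ge1$. We assume from here on that
\begin{equation}\label{eq::range}
k\ge1.9,\qquad1\le\re\mu\le T,\qquad\e\text{ is small depending on }A\text{ and }T .
\end{equation}
Constants in $\lesssim$ are absolute. Put $M(y)=k+\e|\mu|\sqrt\lambda$. Then $|M'|\le\e M$ and
\begin{equation}\label{eq::K}
\re K^2=k^2+\e^2\lambda|\mu|^2+O(\e^2T^2),\qquad|\im K^2|\lesssim T\e^2\lambda|\mu| .
\end{equation}
So $\re K^2$ and $|K^2|$ are comparable to $M^2$. The function $\varpi=(\lambda K^2)'/(\lambda K^2)$ satisfies $|\varpi|\lesssim\e|\tau|$ and $|\varpi'|+|\varpi''|\lesssim\e^2$. Define
\begin{equation}\label{eq::zeta}
\zeta=\psi''-\varpi\psi'-K^2\psi,\qquad\xi=ik\psi'-K^2\chi=(k^2-K^2)\chi-ikG,
\end{equation}
and
\[
Z_0=|\zeta|+|\xi|+M|\psi'|+M^2|\psi|,\qquad Z=Z_0+|\xi'|/M .
\]

\begin{lemma}\label{lem::OS}
The system \eqref{eq::system} is equivalent to
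\begin{equation}\label{eq::OS}
\cD\zeta-2\mu W''\psi=h_0+h_1',\qquad\cD\xi-2ik\mu W'\psi=h_2,
\end{equation}
where the $h_j$ are linear differential expressions in $(\psi,\xi)$, holomorphic in $\mu$, with
\begin{equation}\label{eq::h}
\frac{|h_0|}{M}+|h_1|+\frac{|h_2|}{M}\lesssim\frac{WZ_0}{M}+A\e Z .
\end{equation}
\end{lemma}

\begin{proof}
Let $g_4=g_3+ikg_2$. The last three equations in \eqref{eq::system} give
\begin{equation}\label{eq::pi}
K^2\pi=-\cD\psi'+2\mu W'\psi-g_4 .
\end{equation}
Multiply the first equation by $K^2$ and use $K^2(\pi'+2\e\tau\pi)=(\partial_y-\varpi)(K^2\pi)$. The terms $2\mu W'\psi'$ cancel. We obtain the equation for $\zeta$ with $h_1=-g_4$ and
\[
h_0=-K^2g_1+\varpi g_4+[K^2,\cD]\psi+[\varpi,\cD]\psi'-\big(2\mu e'+(K^2)'\big)\psi'+2n'\psi''-2\mu\varpi W'\psi .
\]
Here $[w,\cD]=2w'\partial_y+w''+2nw'$ for a function $w$. Eliminating $\pi$ between the second and third equations gives the equation for $\xi$ with
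\[
h_2=(k^2-K^2)g_2-ikg_3+[K^2,\cD]\chi .
\]
Since $K^2\neq0$, these steps can be reversed: $\chi$, $G$ and $\pi$ are recovered from \eqref{eq::zeta}, the divergence condition and \eqref{eq::pi}.

For the estimate, \eqref{eq::zeta} gives
\[
|\psi''|+M^2|\chi|+M|G|\lesssim Z_0,\qquad M|\chi'|+|G'|\lesssim Z .
\]
By \eqref{eq::e} and $|\tau|W\le\e|y|W\lesssim\e\sqrt\lambda$, the coefficients containing $\mu$ obey
\[
|\mu|\big(|e'|+\e|\tau n'|+\e^2\lambda+|\varpi W'|\big)\lesssim\e M .
\]
Therefore $M|g_1|+M|g_2|+|g_3|\lesssim WZ_0/M+A\e Z$. The remaining terms in $h_0$ and $h_2$ are $O(WZ_0+\e MZ)$.
\end{proof}

\section{Location of the exponents}\label{sec::Exponents}

\subsection{A line without exponents}
\begin{proposition}\label{prop::line}
There is an absolute constant $C_0$ such that the following holds for $A\ge1$ and $T=C_0A^2$. If $\kappa\ge\kappa_0(A)$ and $m\ge1.9\kappa$, then $V^{\kappa,A\kappa}$ has no exponent in mode $m$ with $\re\mu=T$.
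\end{proposition}

\begin{proof}
Consider a solution of \eqref{eq::OS} with $\re\mu=T$ and all derivatives in $L^2$. Fix $\delta>0$ with $\delta|\mu|\le\e$, and introduce the bounded weights
\[
\varrho=\frac1{W+\delta},\qquad\omega=W\varrho\in(0,1).
\]
Direct calculation gives
\begin{equation}\label{eq::weights}
\varrho'=2\omega\varrho\tanh y,\qquad\varrho''\le4\varrho,\qquad|\omega'|\le2\omega(1-\omega)\le2\delta\varrho .
\end{equation}
Let $\|\cdot\|_\varrho$ be the norm of $L^2(\varrho\,dy)$ and set
\[
D_\zeta=\|\zeta'\|_\varrho^2+\|M\zeta\|_\varrho^2,\qquad I_\zeta=\int\omega|\zeta|^2 .
\]
Define $D_\xi$ and $I_\xi$ in the same way, and put $D=D_\zeta+D_\xi$ and $I=I_\zeta+I_\xi$. Let $\cE$ be the $\|\cdot\|_\varrho$ norm of the left side of \eqref{eq::h}. We will use the identity
\begin{equation}\label{eq::conj}
-\re\int w^2\psi''\bar\psi=\int|(w\psi)'|^2-\int(w'/w)^2|w\psi|^2
\end{equation}
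for positive weights $w$.

\medskip
\emph{Step 1: The error terms.} Suppose $|w'/w|\le1+C\e$. Test the definition of $\zeta$ against $w^2\bar\psi$. Since $\re K^2\ge3.6$, the identity \eqref{eq::conj} gives $\|w\psi'\|+\|wM\psi\|\lesssim\|w\zeta/M\|$. Taking $w=M^2\sqrt\varrho$ and $w=M\sqrt\omega$, we obtain
\begin{equation}\label{eq::elliptic}
\|M^2\psi'\|_\varrho^2+\|M^3\psi\|_\varrho^2\lesssim D_\zeta,\qquad\int\omega Z_0^2\lesssim I .
\end{equation}
Because $W^2\varrho\le\omega$, it follows from \eqref{eq::h} that
\begin{equation}\label{eq::E}
\cE^2\lesssim I+A^2\e^2D .
\end{equation}

\emph{Step 2: The jet suppresses $\psi$.} We claim that
\begin{equation}\label{eq::Ray}
|\mu|\big(\|W\psi'\|_\varrho+\|WM\psi\|_\varrho\big)\lesssim A\sqrt{D_\zeta}+\cE .
\end{equation}
Write the first equation in \eqref{eq::OS} as
\begin{equation}\label{eq::Ray2}
2\mu W\big(\zeta-(4-6W)\psi\big)=\zeta''+2n\zeta'-(K^2+ikA+2\mu e)\zeta+h_0+h_1'
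\end{equation}
and test against $-W\varrho\bar\psi$. We have $|ikA+2\mu e|\lesssim AM$. After one integration by parts, the right side is bounded by
\[
C\big(A\sqrt{D_\zeta}+\cE\big)\big(\|W\psi'\|_\varrho+\|WM\psi\|_\varrho\big).
\]
The left side equals $2\mu J$, where, with $w=W\sqrt\varrho$,
\[
J=\int w^2\bar\psi\,\big(-\psi''+\varpi\psi'+(K^2+4-6W)\psi\big).
\]
Here $(w'/w)^2=(2-\omega)^2\tanh^2y\le4(1-W)$. The operator $-\partial_y^2+4-6W$ is nonnegative because it annihilates $W>0$. We keep one fifth of it and use \eqref{eq::conj}. With $\Psi=w\psi$, this gives
\[
\re J\ge\Big(\frac15-C\e\Big)\int|\Psi'|^2+\int\Big(\re K^2-\frac{16}5+\frac{14}5W-C\e\Big)|\Psi|^2
\gtrsim\int|\Psi'|^2+M^2|\Psi|^2 .
\]
The claim follows.

\medskip
\emph{Step 3: The estimate for $\zeta$.} We have
\[
\re\int\varrho\,\bar\zeta\,\cD\zeta=\|\zeta'\|_\varrho^2+\int\Big(2Tn'\varrho+\varrho\re K^2+(n\varrho)'-\tfrac12\varrho''\Big)|\zeta|^2 .
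\]
Since $n\varrho'\ge0$, $n'\ge W-C\e$ and $\varrho''\le4\varrho$,
\begin{equation}\label{eq::coercive}
\re\int\varrho\,\bar\zeta\,\cD\zeta\ge cD_\zeta+2TI_\zeta .
\end{equation}
The nonlocal term in \eqref{eq::OS} contributes
\[
2\re\mu\!\int\varrho W''\psi\bar\zeta=8\re\Big(\mu\!\int\omega\psi\bar\zeta\Big)-12\re\Big(\mu\!\int\varrho W^2\psi\bar\zeta\Big),
\]
where the real part on the left is also taken of the whole product. By \eqref{eq::Ray}, the last term is at most $C(A\sqrt{D_\zeta}+\cE)\sqrt{I_\zeta}$. The weight was chosen to make the other integral almost real:
\[
\int\omega\psi\bar\zeta=-\int\omega\big(|\psi'|^2+\re K^2|\psi|^2\big)+i\int\omega\im K^2|\psi|^2-\int(\omega'+\omega\bar\varpi)\psi\bar\psi' .
\]
After multiplication by $\mu$, the first term has nonpositive real part. By \eqref{eq::K} and \eqref{eq::weights}, the other two are then bounded by
\[
CT\e|\mu|\,\|W\psi\|_\varrho\big(\|M\psi\|_\varrho+\|\psi'\|_\varrho\big)+C\delta|\mu|\,\|\psi\|_\varrho\|\psi'\|_\varrho .
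\]
Combining these bounds with \eqref{eq::elliptic}, \eqref{eq::Ray} and \eqref{eq::coercive},
\[
D_\zeta+TI_\zeta\lesssim\big(A\sqrt{D_\zeta}+\cE\big)\big(\sqrt{I_\zeta}+T\e\sqrt{D_\zeta}\big)+\e D_\zeta+\cE\sqrt{D_\zeta}.
\]
If $C_0$ is large and $\e$ is small, Young's inequality yields $D_\zeta+TI_\zeta\lesssim\cE^2$.

\medskip
\emph{Step 4: Conclusion.} Test the second equation in \eqref{eq::OS} against $\varrho\bar\xi$. By \eqref{eq::coercive} for $\xi$, \eqref{eq::Ray} and Step 3,
\[
D_\xi+TI_\xi\lesssim\big(|\mu|\|W\psi\|_\varrho+\cE\big)\sqrt{D_\xi}\lesssim A\cE\sqrt{D_\xi}.
\]
Together with \eqref{eq::E}, this gives
\[
D+C_0A^2I\lesssim A^2\cE^2\lesssim A^2I+A^4\e^2D .
\]
For large $C_0$ and small $\e$ we conclude that $D=0$, so the solution is trivial. No constant depended on $k$ or on $\im\mu$.
\end{proof}

\subsection{A growing spiral wave}
\begin{proposition}\label{prop::exponent}
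There is $c_1>0$ such that, if $A$ is large, $\kappa$ is large depending on $A$, and $m=\lfloor k_*\kappa\rfloor$, then $V^{\kappa,A\kappa}$ has an exponent in mode $m$ with $c_1A\le\re\mu\le A/c_1$.
\end{proposition}

\begin{proof}
For $X=(\zeta,\xi)\in L^2(\R)^2$, define the compact operator
\[
\cK X=\big(W''\psi_*,\ ik_*W'\psi_*\big),\qquad\psi_*=(\partial_y^2-k_*^2)^{-1}\zeta .
\]
By Lemma \ref{lem::Rayleigh}, $\mathrm{Id}-(W-c)^{-1}\cK$ is not invertible at $c=c_*$. It is invertible for large $|c|$. By the analytic Fredholm theorem, it is invertible on the boundary of a small closed disc $B\subset\{\im c<0\}$ centered at $c_*$. For $c\in B$ put
\[
\mu=-\frac{ik_*A}{2c},\qquad\cD_0=2\mu(W-c)-\partial_y^2=2\mu W+ik_*A-\partial_y^2 .
\]
Then $\mu/A$ lies in a fixed compact subset of the open right half-plane.

Fix $A$ and let $\kappa\to\infty$. Then $K^2\to k_*^2$ and $\varpi\to0$ uniformly. So the map $\zeta\mapsto\psi$ defined by \eqref{eq::zeta} converges to $\zeta\mapsto\psi_*$ in the norm of operators from $L^2$ to $H^2$. By \eqref{eq::e} and \eqref{eq::h}, the system \eqref{eq::OS} takes the form
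\begin{equation}\label{eq::abstract}
\cD_0X=2\mu\cK X+\mathcal RX,\qquad\|\mathcal RX\|_{H^{-1}}\le C\|X\|+o(1)\|X\|_{H^1},
\end{equation}
where $\mathcal R$ is holomorphic in $c$, $C$ is independent of $A$, and $o(1)\to0$ as $\kappa\to\infty$. Conjugation by $\lambda^{-1}$ only adds terms that tend to zero with $\e$. We may therefore regard \eqref{eq::abstract} as the equation for $X=\lambda^{-1}(\zeta,\xi)$.

For a small fixed angle $\vartheta>0$ we have $\re\big(e^{-i\vartheta}(2\mu W+ik_*A)\big)\ge cA$. Give $H^1$ the norm $\|X\|_A=\|X\|+A^{-1/2}\|X'\|$. The Lax-Milgram lemma shows that
\[
\|\cD_0^{-1}g\|_A\lesssim A^{-1}\|g\|,\qquad\|\cD_0^{-1}g\|_A\lesssim A^{-1/2}\|g\|_{H^{-1}} .
\]
Thus $\cD_0^{-1}\mathcal R$ has norm $O(A^{-1/2})$ on this space once $\kappa$ is large. So \eqref{eq::abstract} is equivalent to $X=S(c)X$, where
\[
S(c)=(\mathrm{Id}-\cD_0^{-1}\mathcal R)^{-1}\,2\mu\cD_0^{-1}\cK
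\]
is a holomorphic family of compact operators on $L^2(\R)^2$.

For $g\in C_c^\infty$ we have $\cD_0\big(g/(W-c)\big)=2\mu g+O(1)$. Hence $2\mu\cD_0^{-1}\to(W-c)^{-1}$ strongly as $A\to\infty$, uniformly on $B$. Because $\cK$ is compact, $S(c)\to(W-c)^{-1}\cK$ in norm, uniformly on $B$. Suppose $\mathrm{Id}-S(c)$ were invertible on all of $B$ along a sequence $A\to\infty$. The inverses are uniformly bounded on $\partial B$, so by the maximum principle they would be uniformly bounded at $c_*$. This contradicts the choice of $c_*$.

We obtain a nonzero solution of \eqref{eq::OS} with $\lambda^{-1}(\zeta,\xi)\in H^1$. Reconstructing $(\psi,\chi,G,\pi)$ as in Lemma \ref{lem::OS} gives an exponent.
\end{proof}

\section{Instability}\label{sec::Instability}

\subsection{Fredholm theory}
Let $A$, $T$, $\kappa$ and $m$ be as in Proposition \ref{prop::line}, and let $\Gamma=A\kappa$. Enlarging $\kappa_0(A)$, we may assume that $m$ is as large as we like in terms of $A$. Let $\re\sigma\ge0$ and $|\sigma|=1$. Define
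\[
\cA^0_\sigma(u,p)=(\sigma u-\Delta u+\mathcal C_\Gamma u+\nabla p,\ \nabla\cdot u),\qquad
\cA_\sigma(u,p)=\cA^0_\sigma(u,p)+(\cB_\kappa u,0),
\]
and the spaces
\[
X=H^1\times(L^2+\dot H^1),\quad Y=H^{-1}\times(L^2\cap\dot H^{-1}),\quad
\dot X=\dot H^1\times L^2,\quad\dot Y=\dot H^{-1}\times L^2 .
\]
For $\beta>0$ let $X_\beta=(1+r^{-\beta})^{-1}X$ and $\dot X_\beta=r^\beta\dot X$, and define $Y_\beta$ and $\dot Y_\beta$ likewise. We work in one of two settings:
\begin{itemize}
\item[(M)] fields of mode $m$, with $0<\beta\le T$;
\item[(S)] $m$-fold symmetric fields, with $0<\beta\le\beta_0$ for a sufficiently small $\beta_0<1/2$.
\end{itemize}
In setting (S), exponents are defined using $m$-fold symmetric pairs $(\hat u,\hat p)$.

\begin{lemma}\label{lem::Fredholm}
In either setting, only finitely many exponents lie on the lines $\re\mu=\beta+\frac12$ with $\beta$ in the stated range. If none lies on the line belonging to a given $\beta$, then $\cA_\sigma:X_\beta\to Y_\beta$ is Fredholm. In setting {\rm(M)} it is invertible if $m$ is large depending on $A$ and $\kappa$.
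\end{lemma}

\begin{proof}
\emph{The vortex alone.} In mode $m$, the quadratic form of $\sigma-\Delta+\mathcal C_\Gamma$ is
\[
\sigma\|u\|^2+\|\nabla u\|^2+im\Gamma\|u/\rho\|^2-2\Gamma\int\rho^{-2}u_\phi\bar u_\rho .
\]
We have $\Gamma\le Am$. By \eqref{eq::Hardy}, the real part is at least $\frac12\|\nabla u\|^2$, and the last three terms are $O(A\|\nabla u\|^2)$. So the modulus of the form is at least $cA^{-1}\|u\|_{H^1}^2$. We remove a prescribed divergence $g$ by subtracting $\nabla\Delta^{-1}g$, apply the Lax-Milgram lemma on divergence-free fields, and recover the pressure. This shows that $\cA^0_\sigma:X\to Y$ and $\cA^0_0:\dot X\to\dot Y$ are invertible, with bounds depending only on $A$.

The same holds uniformly in all modes $jm$ with $j\neq0$. In mode zero the system is triangular: $u_\phi$ solves an equation without $\Gamma$, and then $2\Gamma\rho^{-2}u_\phi e_\rho\in\dot H^{-1}$ is a known force in the Stokes system for the other components. So both operators are also invertible in setting (S).

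Conjugation by either weight commutes with $\mathcal C_\Gamma$. It adds terms of the form $\beta\nabla u/r$, $\beta(1+\beta)u/r^2$ and $\beta p/r$ to the first component, and $\beta u/r$ to the second. These have norm $O(T^2/m)$ in setting (M) by \eqref{eq::Hardy}, and $O(\beta)$ in setting (S) by the 3D Hardy inequality. Hence $\cA^0_\sigma:X_\beta\to Y_\beta$ and $\cA_0^0:\dot X_\beta\to\dot Y_\beta$ are invertible. In setting (M), the norm of $\cB_\kappa$ is $O(m^{-1}\|\rho V^\kappa\|_{L^\infty})$, which proves the last assertion.

\medskip
\emph{The homogeneous problem.} The operators $\cA_0^0$ and $\cA_0$ are dilation invariant. The Mellin transform on the line $\re\mu=\beta+\frac12$ turns them into polynomial families $\cA^0(\mu)$ and $\cA(\mu)$ of operators on $S^2$. By Plancherel's theorem, invertibility from $\dot X_\beta$ to $\dot Y_\beta$ is equivalent to uniform invertibility of the family along this line. Here $H^1(S^2)$ carries the norm $\|\hat u\|_\mu=\|\hat u\|_{H^1}+|\mu|\|\hat u\|$, and $H^{-1}(S^2)$ carries the dual norm.

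By the previous step, $\cA^0(\mu)$ is uniformly invertible on the closed strip under consideration. Multiplication by $V^\kappa$ is compact from $H^1(S^2)$ to $L^2(S^2)$, and
\[
\|V^\kappa\otimes\hat u\|\le\|V^\kappa\|_{L^4(S^2)}\|\hat u\|_{L^4(S^2)}\le C_\kappa|\mu|^{-1/2}\|\hat u\|_\mu .
\]
So $\cA(\mu)-\cA^0(\mu)$ is compact and tends to zero as $|\im\mu|\to\infty$. By the analytic Fredholm theorem, $\cA(\mu)$ fails to be invertible at only finitely many points of the strip, and these are the exponents. If the line avoids them, $\cA_0:\dot X_\beta\to\dot Y_\beta$ is invertible.

\medskip
\emph{A parametrix.} Take radial cut-offs $\theta_0,\theta_1,\theta_2\in C_c^\infty(\R^3)$ equal to one near the origin, with $\theta_{j+1}=1$ on the support of $\theta_j$. On fields supported in a fixed ball, the dotted and undotted norms are equivalent. Thus
\[
\theta_2\,\cA_0^{-1}\,\theta_1+(1-\theta_0)\,(\cA^0_\sigma)^{-1}(1-\theta_1)
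\]
is bounded from $Y_\beta$ to $X_\beta$. It inverts $\cA_\sigma$ on both sides up to three kinds of errors: commutators with the cut-offs, the term $\sigma u$ on a bounded set, and $\cB_\kappa u$ away from the origin. All are compact by Rellich's theorem. For the last we use $V^\kappa\in L^4(\{|x|>r_0\})$ for every $r_0>0$.
\end{proof}

\subsection{Linear instability}
\begin{proof}[Proof of Theorem \ref{mainthm1}]
By scaling we may assume $|\sigma|=1$. Take $A$ so large that Proposition \ref{prop::exponent} applies, $c_1A>N+1$ and $A/c_1<T=C_0A^2$. Fix $\kappa_0=\kappa_0(A)$. Let $\kappa$ be large and $m=\lfloor k_*\kappa\rfloor\ge1.9\kappa$. We work in setting (M) with this fixed $m$.

First let $\beta=T-\frac12$, and consider the flows $V^{\tilde\kappa,A\tilde\kappa}$ for $\tilde\kappa\in[\kappa_0,\kappa]$. Since $m\ge1.9\tilde\kappa$, Proposition \ref{prop::line} and Lemma \ref{lem::Fredholm} show that the corresponding operators $\cA_\sigma$ form a continuous path of Fredholm operators. At $\tilde\kappa=\kappa_0$ the operator is invertible, provided $m$ is large depending on $A$. Hence the index is zero at $\tilde\kappa=\kappa$.

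By Proposition \ref{prop::exponent}, $V$ has an exponent with $c_1A\le\re\mu<T$. Among these let $\mu_*$ have the largest real part, and let $(\hat u,\hat p)$ be an associated pair. Decrease $\beta$ to a value $\beta_*$ with
\[
\re\mu_*<\beta_*+\tfrac12<\min\{T,\re\mu_*+1\}.
\]
No exponent is crossed. After conjugation by $1+r^{-\beta}$ we again have a continuous path of Fredholm operators. So $\cA_\sigma:X_{\beta_*}\to Y_{\beta_*}$ has index zero.

Now let $(u_*,p_*)=\theta_1\,(r^{\mu_*-1}\hat u,\ r^{\mu_*-2}\hat p)$. This pair belongs to $X_\beta$ exactly when $\beta+\frac12<\re\mu_*$, so it is not in $X_{\beta_*}$. Near the origin, $\cA_\sigma(u_*,p_*)=(\sigma u_*,0)$, and $r^{-\beta_*}u_*\in L^2$. Therefore $\cA_\sigma(u_*,p_*)\in Y_{\beta_*}$, and
\[
\cA_\sigma:X_{\beta_*}\oplus\C\,(u_*,p_*)\to Y_{\beta_*}
\]
has index one. Let $(u_\sigma,p_\sigma)$ be a nonzero element of its kernel. Then $u_\sigma\neq0$, since otherwise $\nabla p_\sigma=0$ and so $p_\sigma=0$. The pair solves \eqref{eq::eigen} and belongs to $X_\beta$ for some $\beta>N$. The stated integrability follows from \eqref{eq::Hardy} and $|V|\le C/\rho$.
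\end{proof}

\subsection{The nonlinear problem}
\begin{proof}[Proof of Theorem \ref{mainthm2}]
All fields in this proof are $m$-fold symmetric, and equations are understood modulo gradients. Suppose the theorem fails for some $\delta$ and $R$. The scaling $u\mapsto\ell u(\ell x,\ell^2t)$ preserves \eqref{pns} and multiplies both $\|u_0\|$ and $\|u\|_E$ by $\ell^{-1/2}$. It follows that every $u_0\in L^2_\sigma$ has a global weak solution and that all weak solutions satisfy
\begin{equation}\label{eq::Lip}
\|u\|_E\le C\|u_0\| .
\end{equation}

We first deduce that the linear problem is solvable. Given $g\in L^2_\sigma$, let $u^\alpha$ be a global weak solution with data $\alpha g$. The fields $\alpha^{-1}\int_0^\infty e^{-t}u^\alpha\,dt$ are bounded in $H^1$ by \eqref{eq::Lip}. They solve $(1+\cL)v=g$ up to an error which is $O(\alpha)$ in $H^{-1}$. A weak limit as $\alpha\to0$ is a solution $v\in H^1_\sigma$.

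By Lemma \ref{lem::Fredholm} in setting (S), there is $\beta\in(0,1/2)$ for which $\cA_1:X_\beta\to Y_\beta$ is Fredholm. Consider the forces $g\in(1+r^{-\beta})^{-1}H^{-1}$ for which $(1+\cL)v=g$ has a solution in $H^1_\sigma$. They form a linear space containing a closed subspace of finite codimension. By the previous paragraph this space also contains the dense subspace $C_c^\infty(\R^3\setminus\{0\})$. Hence it is all of $(1+r^{-\beta})^{-1}H^{-1}$.

In particular, we may take $g=\nabla\cdot H$ for a tensor $H\in L^2\cap L^3$, because $r^{-\beta}H\in L^2$. Choosing $v$ orthogonal to the kernel and using the closed graph theorem, we can arrange
\begin{equation}\label{eq::rightinverse}
\|v\|_{H^1}\le C(\|H\|_{L^2}+\|H\|_{L^3}).
\end{equation}
Rescaling $x$ by $\sqrt j$ shows that $(j+\cL)v=\nabla\cdot H$ has a solution obeying \eqref{eq::rightinverse}, with the same constant, for every $j\ge1$.

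Let $v_1\neq0$ be the real part of the eigenfunction in Theorem \ref{mainthm1} with $\sigma=1$. For $j\ge2$ choose real $v_j\in H^1_\sigma$ with
\[
(j+\cL)v_j=-\nabla\cdot\sum_{i=1}^{j-1}v_i\otimes v_{j-i},\qquad
\|v_j\|_{H^1}\le C\sum_{i=1}^{j-1}\|v_i\|_{H^1}\|v_{j-i}\|_{H^1}.
\]
Comparison with the Catalan numbers gives $\|v_j\|_{H^1}\le C_1^j$. So, for sufficiently negative $t_0$, the series
\[
u(t)=\sum_{j\ge1}e^{jt}v_j
\]
converges in $C^1((-\infty,t_0];H^1)$, and $u(t_0)\neq0$. It solves \eqref{pns} and satisfies the energy equality. But $\|u(t)\|\to0$ as $t\to-\infty$. Using $u(t)$ as initial data contradicts \eqref{eq::Lip}.
\end{proof}

\section{Symmetry breaking for Type II solutions}\label{sec::Symmetry}

We use the following reduction from \cite{Sv}. Let $v=\nabla\Phi$ on $S^2$, $f=-\Delta\Phi$ and $P=P_0+f-|v|^2/2$, with $P_0$ constant. Then the first and third equations of \eqref{eq::cyl} hold, and the second becomes
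\begin{equation}\label{eq::scalar}
\dv\big((f+2)v-\nabla f\big)=2P_0 .
\end{equation}
If $f\in L^4(S^2)$, these computations are valid for distributions, and the defect in \eqref{eq::scalar} is the radial force. The flow $V^\kappa=r^{-1}(\bar fe_r+\bar v)$ is of this form, with $\bar v\in L^\infty$ and $\bar f\in L^4$. A perturbation $f=\bar f+g$, $v=\bar v+\nabla\Phi$ is therefore driven by the same force on $\R^3\setminus\{0\}$ provided
\begin{equation}\label{eq::bif}
-\Delta g+\dv\big(g\bar v+(\bar f+2)\nabla\Phi+g\nabla\Phi\big)=0,\qquad-\Delta\Phi=g\qquad\text{on }S^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainthm3}]
We work with real, mean-zero $g\in H^1(S^2)$ which are even in $x_3$, even in $\phi$ and $2\pi/m$-periodic in $\phi$. Applying $(-\Delta)^{-1}$ puts \eqref{eq::bif} in the form identity plus compact, with continuous dependence on $\kappa$. The linearization at $g=0$ splits into the modes $\cos(jm\phi)$, $j\ge0$. We compute its Leray-Schauder index.

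\medskip
\emph{Mode zero.} Let $g$ be in the kernel. It is bounded by elliptic regularity. The flux in the linearized equation is constant and odd in $x_3$, so it vanishes. Write $g=dU_1/dz$ with $U_1$ odd and $U_1(\pm1)=0$. The vanishing of the flux says that
\[
(1-z^2)\frac{dU_1}{dz}+2zU_1+UU_1
\]
is constant, and letting $z\to1$ shows that the constant is zero. Since $U_1(0)=0$, we get $U_1=0$. So this mode is nondegenerate for every $\kappa$, and its index does not depend on $\kappa$.

\medskip
\emph{Nonzero modes.} Let $k=jm/\kappa\ge0.9$. In the variable $y$, the linearized operator is $\cD_\kappa+\cK_\kappa:H^1(\R)\to H^{-1}(\R)$, where
\[
\cD_\kappa g=-g''+k^2g-2(ng)',\qquad\cK_\kappa g=2(Q\Psi')'-2k^2Q\Psi,
\]
with $Q=n'/\lambda+\e^2$ and $\Psi=(k^2-\partial_y^2)^{-1}(\lambda g)$.

We have $\langle\cD_\kappa g,g\rangle=\int g'^2+(k^2-n')g^2$ and $2\int Wg^2\le\int g'^2+g^2$. So $\cD_\kappa$ is uniformly coercive for large $\kappa$, and it remains so if $n$ is replaced by $tn$ with $0\le t\le1$. The index of this mode is therefore that of $\mathrm{Id}+\cD_\kappa^{-1}\cK_\kappa$. In the norm $\|g'\|+k\|g\|$ we have $\|\cD_\kappa^{-1}\cK_\kappa\|\le Ck^{-2}$, so only a bounded number of modes matter.

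Let $\kappa\to\infty$ with $k$ fixed. By Lemma \ref{lem::profile}, $\lambda Q\to W$ uniformly. Also $\lambda^{-1}(k^2-\partial_y^2)^{-1}\lambda\to(k^2-\partial_y^2)^{-1}$ as operators from $L^2$ to $H^2$. Hence $\cK_\kappa$ converges in norm to the compact operator $\cK_\infty$ obtained by setting $Q=W$ and $\lambda=1$. Moreover $\cD_\kappa^{-1}\to\cD_\infty^{-1}$ strongly, where
\[
\cD_\infty g=-g''+k^2g-2(g\tanh y)'=-\big(W(g/W)'\big)'+k^2g .
\]
The last formula shows that $\cK_\infty g=-\cD_\infty(2W\Psi)$. Consequently
\[
\mathrm{Id}+\cD_\kappa^{-1}\cK_\kappa\longrightarrow\mathrm{Id}-2W(k^2-\partial_y^2)^{-1}\qquad\text{in norm}.
\]
For $\ell>0$, the number $-k^2$ is an eigenvalue of the P\"oschl-Teller operator $-\partial_y^2-\ell(\ell+1)W$ exactly when $\ell=k+i$ for an integer $i\ge0$. The eigenfunction has the parity of $i$. So the nonzero eigenvalues of $2W(k^2-\partial_y^2)^{-1}$ are simple and equal to
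\[
\frac{2}{(k+i)(k+i+1)},\qquad i\ge0 .
\]
All are less than one if $k\ge1.1$. If $k=0.9$, exactly one exceeds one, its eigenfunction is even, and none equals one.

\medskip
\emph{Conclusion.} For large $m$, the linearization is invertible at $\kappa=m/1.1$ and at $\kappa=m/0.9$, and only the mode $j=1$ changes its index between them. By Krasnosel'ski\u\i's degree argument \cite{Kr}, there is a bifurcation point $\kappa_m$ in between. That is, \eqref{eq::bif} has nonzero solutions $g^{(j)}\to0$ in $H^1$ with parameters $\kappa^{(j)}\to\kappa_m$. Since mode zero is nondegenerate, $g=0$ is the only small axisymmetric solution. So the $g^{(j)}$ are eventually non-axisymmetric.

Elliptic regularity gives $g^{(j)}\to0$ in $W^{1,4}(S^2)$ and smoothness away from the poles. The corresponding velocities $V^{(j)}$ therefore satisfy the stated bound and have the same logarithmic singularity as $V^{\kappa^{(j)}}$. The two forces differ by a $(-3)$-homogeneous distribution supported at the origin, that is, by $b\delta_0$ with $b\in\R^3$. The vector $b$ is invariant under rotation by $2\pi/m$ and under reflection in the plane $x_3=0$. Hence $b=0$.
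\end{proof}

\end{document}
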